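\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The full Prodi--Serrin range for the fluid--rigid body problem, and the role of contact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We consider a rigid body moving freely in a three-dimensional container filled with an incompressible Navier--Stokes fluid. We prove that, while the body stays away from the wall, a weak solution in $L^r_tL^s_x$ with $3/s+2/r=1$ is $C^\infty$ up to the boundary, for every $3\le s\le\infty$. This removes the bounded acceleration hypothesis from a theorem of Muha, Ne\v casov\'a and Rado\v sevi\'c and adds both endpoints, with no smallness in $L^\infty_tL^3_x$. We also show that at a first singular time either the body touches the wall or the $L^3$ norm tends to infinity. The no-contact hypothesis cannot be removed: we construct a solution which lies in all Prodi--Serrin classes and in which a ball hits a smooth wall in finite time.

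\section{Introduction}

\subsection{Fluid--rigid body system}

The container is a smooth bounded domain $\Omega\subset\R^3$. Initially the body fills a smooth domain $S_0$ such that $\overline{S_0}\subset\Omega$ and $\Omega_F=\Omega\setminus\overline{S_0}$ is connected. At time $t$ it fills $S(t)=B(t,S_0)$, where
\[
B(t,y)=\bq(t)+Q(t)(y-\bq(0)),\qquad Q(t)\in SO(3),\quad Q(0)=I,
\]
and $\bq$ is the centre of mass. Its velocity is $u_S=a+\omega\times(x-\bq)$, with $a=\dot\bq$ and $\dot QQ^Tx=\omega\times x$. The fluid fills $\Omega_F(t)=\Omega\setminus\overline{S(t)}$ and has unit density and viscosity. The body has constant density $\rho_S>0$, mass $m_S$ and inertia tensor $\mathbb J(t)$. The equations are
\begin{equation}\label{FSI}
\begin{gathered}
\partial_tu+u\cdot\nabla u=\divg\T(u,p),\qquad \divg u=0\qquad\text{in }\Omega_F(t),\\
m_S\dot a=-\int_{\partial S(t)}\T(u,p)n,\qquad
\frac{d}{dt}(\mathbb J\omega)=-\int_{\partial S(t)}(x-\bq)\times\T(u,p)n,\\
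u=u_S\ \text{ on }\partial S(t),\qquad u=0\ \text{ on }\partial\Omega .
\end{gathered}
\end{equation}
Here $\T(u,p)=2\D u-pI$, $\D u$ is the symmetric gradient, and $n$ points out of the fluid. We extend $u$ by $u_S$ to $S(t)$, and set $\rho=\rho_S$ in $S(t)$ and $\rho=1$ elsewhere. We write $\|\cdot\|_q$ for the spatial $L^q$ norm and $L^mL^q$ for $L^m_tL^q_x$.

\subsection{Statement of the results}

Let $V(t)=\{v\in H^1_0(\Omega):\divg v=0,\ \D v=0\text{ in }S(t)\}$. On this space $2\int\D v:\D\varphi=\int\nabla v:\nabla\varphi$.

\begin{definition}\label{weak}
A pair $(u,B)$ is a weak solution of \eqref{FSI} on $(0,T)$ if $\bq$ and $Q$ are absolutely continuous on $[0,T]$, $u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;V(t))$, $u=u_S$ on $S(t)$, and
\[
\int_0^T\!\!\int_\Omega\big(\rho\,u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)-\nabla u:\nabla\varphi\big)=0
\]
for every $\varphi\in H^1_0(0,T;H^1_0(\Omega))$ with $\varphi(t)\in V(t)$.
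\end{definition}

The weak solutions of \cite{MNR}, where $\rho_S=1$, are of this kind. We do not need the energy inequality. A solution is \emph{smooth on an interval $I$} if $\overline{S(t)}\subset\Omega$ for $t\in I$, $a,\omega\in C^\infty(I)$, and $u$ and an associated pressure $p$ are $C^\infty$ on $\bigcup_{t\in I}\{t\}\times\overline{\Omega_F(t)}$.

\begin{theorem}\label{main}
Let $(u,B)$ be a weak solution such that
\begin{equation}\label{nocontact}
\dist(S(t),\partial\Omega)\ge\delta>0\qquad\text{for }0\le t\le T.
\end{equation}
If
\begin{equation}\label{PS}
u\in L^r(0,T;L^s(\Omega_F(t))),\qquad \frac3s+\frac2r=1,
\end{equation}
for some $3\le s\le\infty$, then the solution is smooth on $(0,T]$.
\end{theorem}

The case $s=3$ is deduced from a stronger statement, in which the critical norm only has to be bounded along a sequence of times.

\begin{theorem}\label{blowup}
Let $(u,B)$ be a weak solution which is smooth on $(0,T)$ but not on $(0,T]$. Then
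\[
\dist(S(T),\partial\Omega)=0\qquad\text{or}\qquad\lim_{t\uparrow T}\|u(t)\|_{L^3(\Omega_F(t))}=\infty .
\]
\end{theorem}

One may hope that \eqref{PS} itself prevents contact, so that \eqref{nocontact} is redundant. This fails for every $s$.

\begin{theorem}\label{contact}
Let $\rho_S>0$ and $\Omega=\{x_3^2+(x_1^2+x_2^2)^2<1+x_1^2+x_2^2\}$. There are a unit ball $S_0$, an initial velocity $u_0\in C_c^\infty(\Omega)\cap V(0)$, a time $T<\infty$ and a weak solution with these data such that:
\begin{enumerate}
\item the solution is smooth on $(0,T)$ and satisfies the energy equality;
\item \eqref{PS} holds for all $3\le s\le\infty$;
\item the ball touches $\partial\Omega$ at time $T$, and $|a(t)|\ge\frac12$ for $t<T$.
\end{enumerate}
In particular $u$ has no continuous extension to the point of contact.
\end{theorem}

\subsection{Literature review}

For a fluid alone, regularity under \eqref{PS} with $s>3$ is classical; see for instance \cite{Giga}. The case $s=3$ is due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. It was extended to flat and curved boundaries in \cite{Ser05,MS}. Seregin \cite{Ser12} proved that the $L^3$ norm tends to infinity at a blow-up time in $\R^3$. Barker and Seregin \cite{BS} did so in a half-space, and Albritton and Barker \cite{AB} near a fixed curved boundary.

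For \eqref{FSI}, weak solutions were constructed in \cite{CST}, among other works, and strong solutions in \cite{Tak,GGH,MT}. Weak-strong uniqueness is proved in \cite{MNR21}. The closest result to ours is that of Muha, Ne\v casov\'a and Rado\v sevi\'c \cite{MNR}. Under \eqref{nocontact} and \eqref{PS} with $3<s<\infty$ they obtain $W^{2,q}$ regularity, and they obtain smoothness if in addition $\dot a,\dot\omega\in L^\infty(0,T)$. Maity and Takahashi \cite{MaTa} treat a ball in the whole space; their regularity result in the critical case requires smallness. A Prodi--Serrin criterion for a viscoelastic shell is given in \cite{BMSS}, and eventual regularity for a body in an unbounded fluid in \cite{MP}.

Hillairet and Takahashi showed that a ball cannot reach a plane wall \cite{HT09}. They also showed that a ball falling under gravity can make a grazing collision in a suitable symmetric cavity, and that contact forces strong solutions to blow up \cite{HT10}. We borrow the grazing geometry and the use of an explicit field in the gap from these papers. What Theorem \ref{contact} adds is a bound on all the critical norms, and hence smoothness, up to the moment of contact. We are not aware of earlier versions of Theorem \ref{blowup}, of Theorem \ref{contact}, or of the case $s=3$ of Theorem \ref{main} without smallness.

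\section{Proof strategy}

The proof has four steps.
\begin{itemize}
\item \textbf{Strong solution} (Section \ref{S:strong}). As in \cite{MNR}, we regard the motion of the body as given and $u$ as the solution of a linear problem.
\item \textbf{Higher derivatives} (Section \ref{S:higher}). We take difference quotients in time within the maximal regularity class. The acceleration is then needed only in $L^q$ with $q<\infty$, where it is already known to lie.
\item \textbf{The endpoint} (Section \ref{S:endpoint}). We adapt the splitting and rescaling of \cite{Ser12,SS,BS,AB}, and conclude by backward uniqueness as in \cite{ESS}. A lower bound on the $L^4$ norm shows that the blow-up limit is not zero. It replaces $\varepsilon$-regularity at the moving boundary.
\item \textbf{Contact} (Section \ref{S:contact}). We prove an $H^1$ estimate which degenerates only logarithmically as the gap closes.
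\end{itemize}
In Sections 2--5 we assume \eqref{nocontact}. Constants may depend on the given solution and on exponents, but never on the interval $J=(t_0,t_1)\subset(0,T)$.

\subsection{The transformed problem}

We use the change of variables of \cite{IW,Tak}. Since $u\in L^\infty L^2$, we have $a,\omega\in L^\infty(0,T)$. Take $\chi\in C_c^\infty(\Omega)$ equal to one where $\dist(x,\partial\Omega)\ge\delta/2$, and put
\[
\Lambda=\tfrac12\curl\big(\chi\,(a\times(x-\bq)-|x-\bq|^2\omega)\big),\qquad b=u-\Lambda .
\]
Then $\Lambda=u_S$ near $S(t)$. Hence $b$ vanishes on $S(t)$, and $\partial_t\rho+\Lambda\cdot\nabla\rho=0$. The flow $X(t,\cdot)$ of $\Lambda$ preserves volume and equals $B(t,\cdot)$ near $S_0$. Both $X$ and its inverse belong to $W^{1,\infty}(0,T;C^j(\overline\Omega))$ for every $j$. The map $\Phi(t)U=(\nabla X\,U)\circ X^{-1}$ is an isomorphism from $V(0)$ onto $V(t)$, and
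\[
(\partial_t+\Lambda\cdot\nabla)\Phi U=\Phi(\partial_tU+KU),\qquad K=(\nabla X)^{-1}\partial_t\nabla X .
\]
We also put $\G=\nabla X^T\nabla X$ and $\mathcal L=\Phi^{-1}\Delta\Phi$. The coefficients of $\mathcal L$ are smooth functions of spatial derivatives of $X$.

\subsection{Linear problem}

For $1<m,q<\infty$, let $\E_{m,q}(J)$ consist of the divergence-free fields $v$ with $v(t)\in W^{1,q}_0(\Omega)$, rigid on $S(t)$, for which
\[
\|v\|_{\E_{m,q}}=\|\partial_tv\|_{L^m(J;L^q(\Omega))}+\|v\|_{L^m(J;W^{2,q}(\Omega_F(t)))}<\infty .
\]
Put $\E_q=\E_{q,q}$. We use the same symbols on the fixed domain; the norms of $v$ and $\Phi^{-1}v$ are equivalent. The parabolic Sobolev embeddings therefore apply, and $\E_2(J)\subset C(\overline J;H^1)$. Their constants do not depend on $J$ for fields vanishing at one end of $J$.

Our linear problem is
\begin{equation}\label{lin}
\int_\Omega\rho(\partial_tv+\Lambda\cdot\nabla v)\cdot\varphi+\int_\Omega\nabla v:\nabla\varphi=\int_\Omega\rho f\cdot\varphi
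\qquad\text{for }\varphi\in V(t)\cap C_c^\infty(\Omega).
\end{equation}
These test functions are dense in $V(t)$. For $v\in\E_{m,q}$, de Rham's theorem gives a pressure $\pi$, normalized to have mean zero. In terms of $U=\Phi^{-1}v$, $P=\pi\circ X$ and $F=\Phi^{-1}f$, problem \eqref{lin} is equivalent to
\begin{equation}\label{trans}
\begin{gathered}
\partial_tU+KU-\mathcal LU+\G^{-1}\nabla P=F\quad\text{in }\Omega_F,\\
\rho_S\int_{S_0}(\partial_tU+KU-F)\cdot\psi=-\int_{\partial S_0}\T(U,P)n\cdot\psi\quad\text{for all rigid fields }\psi .
\end{gathered}
\end{equation}

\begin{proposition}\label{maxreg}
For $f\in L^m(J;L^q(\Omega))$, problem \eqref{lin} has a unique solution $v\in\E_{m,q}(J)$ with $v(t_0)=0$, and
\[
\|v\|_{\E_{m,q}}+\|\nabla\pi\|_{L^m(J;L^q(\Omega_F(t)))}\le C\|f\|_{L^m(J;L^q(\Omega))}.
\]
If $m=q=2$, there is a unique solution for every initial value $v_0\in V(t_0)$.
\end{proposition}

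\begin{proof}
When $X$ is the identity, the first assertion is the maximal regularity theorem of \cite{MT}; see also \cite[Theorem 4.1]{GGH}. We use it as known.

In general, fix $\tau\in[0,T]$ and transform by $X(t)\circ X(\tau)^{-1}$. For $|t-\tau|\le h$, system \eqref{trans} differs from the known case by terms bounded by $Ch(|\nabla^2U|+|\nabla P|)+C(|\nabla U|+|U|)$. If $U$ vanishes initially, their norm is at most $Ch^{1/2}(\|U\|_{\E_{m,q}}+\|\nabla P\|_{L^mL^q})$. A Neumann series gives existence, uniqueness and the estimate when $h$ is small.

Cover $[0,T]$ by finitely many overlapping intervals of this kind. To pass from one to the next, take a cut-off $\eta(t)$ going from $0$ to $1$ in the overlap, and solve for $\eta v$ with right-hand side $\eta f+\eta'v$. This treats $J=(0,T)$. For other $J$, extend $f$ by zero.

For the last assertion, choose $E\in V(0)\cap C_c^\infty$ equal to $U_0=\Phi(t_0)^{-1}v_0$ on $S_0$. Subtract from $v$ the field $\Phi(E+e^{-(t-t_0)A}(U_0-E))\in\E_2(J)$, where $A$ is the Dirichlet Stokes operator of $\Omega_F$.
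\end{proof}

Let $g\in L^2(J;H^{-1}(\Omega))$. We call $v\in L^\infty(J;L^2)\cap L^2(J;V(t))$ an \emph{energy solution with source $g$} if
\[
\int_J\!\int_\Omega\big(\rho\,v\cdot(\partial_t\varphi+\Lambda\cdot\nabla\varphi)-\nabla v:\nabla\varphi\big)+\int_J\langle g,\varphi\rangle=0
\]
for test functions as in Definition \ref{weak}. A solution of \eqref{lin} in $\E_2$ is an energy solution with source $\rho f$. If $b\otimes u\in L^2L^2$, then $u$ is an energy solution with source $-b\cdot\nabla u$.

\begin{lemma}\label{energy}
An energy solution belongs to $C(J;L^2)$ and satisfies
\[
\frac12\frac d{dt}\int_\Omega\rho|v|^2+\|\nabla v\|_2^2=\langle g,v\rangle .
\]
\end{lemma}

\begin{proof}
Let $U=\Phi^{-1}v$ and $\rho_0=\rho(0,\cdot)$. Testing with $\eta(t)\Phi\psi$ gives
\[
\frac d{dt}\int\rho_0\G U\cdot\psi=\int\rho_0\G U\cdot K\psi-\int\nabla v:\nabla\Phi\psi+\langle g,\Phi\psi\rangle ,
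\]
first for smooth $\psi\in V(0)$ and then for all $\psi\in V(0)$. The right-hand side defines an element of $L^2(J;V(0)')$. Mollify in time and take $\psi=U_\varepsilon$. Since $\G$ is Lipschitz in time, Friedrichs' lemma gives $\partial_t((\G U)_\varepsilon-\G U_\varepsilon)\to0$ in $L^2_{\rm loc}(J;L^2)$. The identity follows because $\frac12\partial_t\G\,U\cdot U=\G U\cdot KU$. The same computation for $U_\varepsilon-U_{\varepsilon'}$ shows that $U_\varepsilon$ converges locally uniformly in $L^2$.
\end{proof}

In particular energy solutions are unique. Suppose that $v$ is one with source $\rho f$, that $v,f\in L^q(J\times\Omega)$ with $q\ge2$, and that $\eta(t)$ is smooth and vanishes near $t_0$. Proposition \ref{maxreg} and uniqueness give
\begin{equation}\label{cutoff}
\|\eta v\|_{\E_q(J)}+\|\eta\nabla\pi\|_{L^q}\le C\|\eta f+\eta'v\|_{L^q(J\times\Omega)} .
\end{equation}

\section{Strong solution}\label{S:strong}

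For $s<\infty$ the next result is \cite[Theorem 1.2]{MNR}. We give a proof which covers $s=\infty$ and our definition of weak solution.

\begin{proposition}\label{strong}
If \eqref{PS} holds with $3<s\le\infty$, then $u\in\E_q(\varepsilon,T)$ for all $q<\infty$ and $\varepsilon>0$.
\end{proposition}

\begin{proof}
We have $b\in L^rL^s$. For $3\le s\le\infty$, H\"older's inequality and interpolation give
\begin{equation}\label{holder}
\|b\otimes z\|_{L^2L^2}\le C\|b\|_{L^rL^s}\|z\|_{L^\infty L^2\cap L^2L^6}.
\end{equation}
So $u$ is an energy solution. Moreover $\|b\cdot\nabla v\|_{L^2L^2}\le C\|b\|_{L^r(J;L^s)}\|v\|_{\E_2(J)}$ if $v(t_0)=0$. Since $r<\infty$, the factor $\|b\|_{L^r(J;L^s)}$ is small on all short intervals $J$.

On such an interval let $\eta$ vanish near $t_0$. A Neumann series gives a solution $v\in\E_2(J)$ of \eqref{lin} with $f=-b\cdot\nabla v+\eta'u$ and $v(t_0)=0$. By \eqref{holder}, $z=\eta u-v$ is an energy solution with source $g=-b\cdot\nabla z$, and $\langle g,z\rangle=0$. Hence $z=0$, and $u\in\E_2(\varepsilon,T)$.

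Now apply \eqref{cutoff} repeatedly with $f=-b\cdot\nabla u$. If $u\in\E_q$ with $q=2,\frac52,4,20$, the parabolic embeddings put $u$ and $f$ in $L^{5/2},L^4,L^{20},L^\infty$, respectively.
\end{proof}

\section{Higher derivative estimates}\label{S:higher}

\begin{proposition}\label{smooth}
If $u\in\E_q(\varepsilon,T)$ for all $q<\infty$ and $\varepsilon>0$, then the solution is smooth on $(0,T]$.
\end{proposition}

\begin{proof}
All norms are taken on intervals $(\varepsilon,T)$ with arbitrary $\varepsilon>0$. The pair $U=\Phi^{-1}u$, $P=p\circ X$ solves \eqref{trans} with
\[
F=-W\cdot\nabla U-\Gamma(W,U),\qquad W=U-\Phi^{-1}\Lambda .
\]
Here $\Gamma$ is bilinear, its coefficients are the Christoffel symbols of $\G$, and $W$ is bounded. Regard $W$ as a coefficient, and write this system as $\mathcal P(t)(U,P)=0$.

\emph{Time derivatives.} We prove by induction the statement
\[
(H_k):\qquad\partial_t^jU\in\E_q,\quad\partial_t^jP\in L^qW^{1,q}\qquad\text{for all }j\le k,\ q<\infty .
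\]
$(H_0)$ holds by hypothesis. Assume $(H_k)$. The rigid part of $U$ gives $Q^Ta,Q^T\omega\in W^{k+1,q}$. Since $\dot Qy=Q((Q^T\omega)\times y)$, we get $Q\in W^{k+2,q}$ and $a,\omega\in W^{k+1,q}$. Therefore $X\in W^{k+2,q}_tC^j_y$ for every $j$. It follows that every coefficient of $\mathcal P$ has $k+1$ time derivatives in $L^q$, for all $q<\infty$. The coefficients of $\partial_tU$ and of the stress integral do not depend on time.

Put $(Z,\Pi)=\partial_t^k(U,P)$. Then $\mathcal P(Z,\Pi)=R$, where $R$ is a sum of products of a time derivative of order at most $k$ of a coefficient with $\partial_t^j\nabla^iU$ or $\partial_t^j\nabla P$, for $j<k$ and $i\le2$. By H\"older's inequality, $\partial_tR\in L^q$ for all $q<\infty$. The backward difference quotient $\delta_h$ satisfies
\[
\mathcal P(t)\,\delta_h(Z,\Pi)=\delta_hR-(\delta_h\mathcal P)(t)\,(Z,\Pi)(t-h).
\]
The right-hand side is bounded in $L^q$ uniformly in $h$, since both factors in its last term are bounded in $L^{2q}$. Also $\delta_hZ$ is bounded in $L^q$. Thus \eqref{cutoff} gives, for $q\ge2$,
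\[
\|\eta\delta_hZ\|_{\E_q}+\|\eta\nabla\delta_h\Pi\|_{L^q}\le C+C\|\eta\nabla\delta_hZ\|_{L^q}\le C+C\|\eta\delta_hZ\|_{\E_q}^{1/2}.
\]
The left-hand side is finite, hence bounded uniformly in $h$. This proves $(H_{k+1})$. In particular $a$, $\omega$ and $X$ are smooth for $t\in(0,T]$.

\emph{Spatial derivatives.} Suppose that $\partial_t^kU\in L^\infty H^j(\Omega_F)$ and $\partial_t^kP\in L^\infty H^{j-1}(\Omega_F)$ for all $k$. This holds for $j=2$. We prove it for $j+1$ by induction on $k$.

At a fixed time, $\Phi\partial_t^kU$ and $\partial_t^kP\circ X^{-1}$ solve a steady Stokes system in $\Omega_F(t)$ with rigid boundary values. Its right-hand side is bounded in $H^{j-1}$. Indeed, it consists of $\partial_t^{k+1}U$, terms of order at most one, products in $H^j\cdot H^{j-1}\subset H^{j-1}$, and terms in $\nabla^2\partial_t^iU$ and $\nabla\partial_t^iP$ with $i<k$, all with smooth coefficients. Regularity for the steady Stokes system \cite[Chapter IV]{Galdi} gives the claim, uniformly on the compact family of domains $\Omega_F(t)$. Sobolev embedding finishes the proof.
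\end{proof}

Propositions \ref{strong} and \ref{smooth} prove Theorem \ref{main} for $3<s\le\infty$.

\section{The endpoint $s=3$}\label{S:endpoint}

\subsection{Scale-invariant estimates}

\begin{lemma}\label{dual}
Let $|J|=\mu^2$. If $v\in\E_2(J)$ solves \eqref{lin} with $f=0$, then
\begin{equation}\label{smoothing}
\|v\|_{L^q(J\times\Omega)}\le C\mu^{5/q-3/l}\|v(t_0)\|_l,\qquad 3\le l\le q\le5 .
\end{equation}
If the solution $u$ belongs to $\E_2(J)$, then
\begin{equation}\label{kato}
\|u\|_{L^5(J\times\Omega)}\le C\mu^{1/4}\|u(t_0)\|_4+C\|b\|_{L^5(J\times\Omega)}\|u\|_{L^5(J\times\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
The adjoint of \eqref{lin} is the same problem for the time-reversed motion. Given $h\in C_c^\infty(J\times\Omega)$, let $\varphi\in\E_2(J)$ solve it with right-hand side $h$ and $\varphi(t_1)=0$. Then $\|\varphi\|_{\E_{q'}}\le C\|h\|_{L^{q'}}$. Every solution $v\in\E_2(J)$ of \eqref{lin} satisfies
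\begin{equation}\label{duality}
\int_J\!\int\rho\,v\cdot h=\int\rho\,v(t_0)\cdot\varphi(t_0)+\int_J\!\int\rho f\cdot\varphi .
\end{equation}
We claim that $\|\varphi(t_0)\|_{l'}\le C\mu^{5/q-3/l}\|\varphi\|_{\E_{q'}}$.

Extend $\Phi^{-1}\varphi$ from $\Omega_F$ to a field $\tilde\varphi$ on $\R^3$ by a time-independent extension operator. For $g\in C_c^\infty(\R^3)$,
\[
\int\tilde\varphi(t_0)\cdot g=-\int_J\!\int(\partial_t+\Delta)\tilde\varphi\cdot e^{(t-t_0)\Delta}g,
\qquad
\|e^{t\Delta}g\|_{L^q((0,\mu^2)\times\R^3)}\le C\mu^{5/q-3/l}\|g\|_l .
\]
The heat estimate follows from Young's inequality, except for $(l,q)=(3,5)$, where Marcinkiewicz interpolation is also used \cite{Giga}. This proves the claim in the fluid. On the body, integration in time bounds the rigid field by $C\mu^{2/q}\|\varphi\|_{\E_{q'}}$, and $2/q\ge5/q-3/l$.

The claim and \eqref{duality} give \eqref{smoothing}. For \eqref{kato} take $(l,q)=(4,5)$ and $f=-b\cdot\nabla u$. The last term of \eqref{duality} is then $\iint(b\cdot\nabla\varphi)\cdot u$, and $\|\nabla\varphi\|_{L^{5/3}}\le C\|\varphi\|_{\E_{5/4}}$.
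\end{proof}

The next lemma is the analogue of Leray's lower bound.

\begin{lemma}\label{leray}
If the solution is smooth on $(0,T)$ but not on $(0,T]$, there is $c>0$ such that $\|u(t)\|_4\ge c\,(T-t)^{-1/8}$ for all $t$ close to $T$.
\end{lemma}

\begin{proof}
For $t_0<t_1<T$ let $\phi(t_1)=\|u\|_{L^5((t_0,t_1)\times\Omega)}$. By \eqref{kato},
\[
\phi\le C(T-t_0)^{1/8}\|u(t_0)\|_4+C(T-t_0)^{1/5}\phi+C\phi^2 .
\]
The function $\phi$ is continuous and starts at zero. If $T-t_0$ and the first term are small, it stays bounded. Then \eqref{PS} holds on $(t_0,T)$ with $r=s=5$, so the solution is smooth up to $T$.
\end{proof}

\subsection{A Liouville lemma}

A pair $(v,\pi)$ is \emph{suitable} if it solves the Navier--Stokes equations, locally $v\in L^\infty L^2\cap L^2H^1$ and $\pi\in L^{3/2}$, and the local energy inequality holds. We use the following interior results.
\begin{itemize}
\item[(a)] There is $\varepsilon_0>0$ with this property. If $(v,\pi)$ is suitable in $(-1,0)\times B_1$ and $\iint(|v|^3+|\pi|^{3/2})<\varepsilon_0$, then each $\nabla^jv$ is continuous and bounded by a universal constant on $[-\frac14,0]\times\overline{B_{1/2}}$ \cite[Lemma 2.2]{ESS}.
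\item[(b)] The singular set of a suitable pair has zero one-dimensional parabolic Hausdorff measure \cite{CKN,Lin}. Outside it, all spatial derivatives of $v$ are locally bounded.
\item[(c)] Let $\varpi,\nabla\varpi,\nabla^2\varpi,\partial_t\varpi$ be bounded on $J\times G$, with $|\partial_t\varpi-\Delta\varpi|\le C(|\varpi|+|\nabla\varpi|)$. Then $\varpi=0$ if $G$ is a half-space and $\varpi(t_1)=0$. Also $\varpi=0$ if $G$ is a domain and $\varpi$ vanishes on $J\times G'$ for some nonempty open $G'\subset G$ \cite[Theorems 5.1 and 4.1]{ESS}.
\end{itemize}
Let $I=(-\frac12,0)$, and let $\mathcal Y$ be the sum of the spaces $L^{3/2}(I;L^q(\R^3))$ with $q\in\{\frac98,\frac65,\frac32,2,3\}$. The following argument is that of \cite{ESS,Ser05}.

\begin{lemma}\label{liouville}
Let $D$ be $\R^3$ or an open half-space. Let
\[
v\in L^3(I\times\R^3)\cap L^2(I;H^1_{\rm loc}(\R^3))\cap L^\infty(I;L^2_{\rm loc})\cap C(\overline I;H^{-1}_{\rm loc})
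\]
be divergence-free and vanish outside $D$. Suppose that $(v,\pi)$ is suitable in $I\times D$, that $1_D\nabla\pi\in\mathcal Y$, and that $v(0)=0$. Then $v=0$ on $[-\frac14,0]$.
\end{lemma}

\begin{proof}
Consider balls $G\subset D$ of radius $\frac12$, and subtract from $\pi$ its mean over $G$. By the Sobolev--Poincar\'e inequality and dominated convergence, $\int_I\int_G(|v|^3+|\pi|^{3/2})\to0$ as $G$ goes to infinity. By (a), after scaling, each $\nabla^jv$ is bounded on $[-\frac14,0]\times H$ for some half-space $H\subset D$. The vorticity equation and (c) give $\curl v=0$ there.

By (b), for almost every $t\in(-\frac14,0)$ there is no singular point in $\{t\}\times D$. Fix such a $t$ and a domain $G\Subset D$ meeting $H$. Then $v$ is regular on $J\times\overline G$ for a neighbourhood $J$ of $t$, and (c) gives $\curl v=0$ there. So $\curl v(t)=0$ in $D$.

For almost every $t$ we have $v(t)\in H^1_{\rm loc}(\R^3)\cap L^3(\R^3)$. As $v(t)$ vanishes outside $D$, it is curl-free and divergence-free in all of $\R^3$. It is therefore harmonic, and hence zero. Continuity in time completes the proof.
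\end{proof}

\subsection{Proof of Theorem \ref{blowup}}

Suppose that both alternatives fail. After shifting the initial time, \eqref{nocontact} holds, and $\|u(t_k)\|_3\le M$ for a sequence $t_k\uparrow T$. Put $\mu=\mu_k=\sqrt{T-t_k}$ and $J=(t_k,T)$. Constants below do not depend on $k$.

\emph{Step 1: splitting.} Let $u^1\in\E_2(J)$ solve \eqref{lin} with $f=0$ and $u^1(t_k)=u(t_k)$. Put $u^2=u-u^1$. By \eqref{smoothing},
\[
\|u^1\|_{L^q(J\times\Omega)}\le C\mu^{5/q-1},\qquad q=3,4,5 .
\]
Apply \eqref{cutoff} with $|\eta'|\le C\mu^{-2}$. On $J'=(T-\frac34\mu^2,T)$ we get $\|u^1\|_{\E_3(J')}\le C\mu^{-4/3}$. Interpolation and integration in time then give
\begin{equation}\label{u1}
\|u^1\|_{L^\infty(J';L^3)}\le C,\qquad\|\nabla u^1\|_{L^3(J'\times\Omega)}\le C\mu^{-1/3}.
\end{equation}
For $t<T$, Lemma \ref{energy} and $b=u^1+u^2-\Lambda$ give
\begin{align*}
\frac12\frac d{dt}\int\rho|u^2|^2+\|\nabla u^2\|_2^2&=\int(b\cdot\nabla u^2)\cdot u^1\\
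&\le C\|u^1\|_5\|u^2\|_2^{2/5}\|\nabla u^2\|_2^{8/5}+C(1+\|u^1\|_4^2)\|\nabla u^2\|_2\\
&\le\tfrac12\|\nabla u^2\|_2^2+C\|u^1\|_5^5\|u^2\|_2^2+C(1+\|u^1\|_4^4).
\end{align*}
Since $u^2(t_k)=0$, Gronwall's lemma yields
\begin{equation}\label{u2}
\|u^2\|^2_{L^\infty(J;L^2)}+\|\nabla u^2\|^2_{L^2(J\times\Omega)}\le C\mu .
\end{equation}

\emph{Step 2: rescaling.} Extend all velocities by zero outside $\Omega$. For points $x_k$ to be chosen, put
\[
u_k(t,x)=\mu\,u(T+\mu^2t,x_k+\mu x),\qquad p_k(t,x)=\mu^2p(T+\mu^2t,x_k+\mu x).
\]
Define $u_k^1,u_k^2$ in the same way as $u_k$, and let $D_k(t)$ be the rescaled fluid domain. By \eqref{u1} and \eqref{u2}, on $(-\frac34,0)\times\R^3$,
\begin{equation}\label{bounds}
u_k^1\text{ is bounded in }L^\infty L^3\cap L^3W^{1,3},\qquad u_k^2\text{ is bounded in }L^\infty L^2\cap L^2H^1 .
\end{equation}

Let $\eta$ vanish near the left end of $J'$ and equal one for $t\ge T-\frac12\mu^2$, with $|\eta'|\le C\mu^{-2}$. Then $\eta u$ solves \eqref{lin} with $f=-\eta\,b\cdot\nabla u+\eta'u$. Expand $f$ using $u=u^1+u^2$ and rescale. By \eqref{bounds}:
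\begin{itemize}
\item $u_k^2\cdot\nabla u_k^2$ is bounded in $L^{3/2}L^{9/8}$, because $u_k^2$ is bounded in $L^6L^{18/7}$;
\item the two mixed terms are bounded in $L^2L^{6/5}$;
\item $u_k^1\cdot\nabla u_k^1$ is bounded in $L^3L^{3/2}$;
\item the terms containing $\Lambda$ or $\eta'$ are bounded in $L^2L^2$ or $L^3L^3$.
\end{itemize}
Apply Proposition \ref{maxreg} to each term, with $m=\frac32$. By uniqueness in $\E_{3/2,9/8}$, the solutions add up to $\eta u$. Since $\partial_tv$, $\nabla\pi$ and $f$ scale in the same way,
\begin{equation}\label{pressure}
\partial_tu_k\text{ and }1_{D_k(t)}\nabla p_k\text{ are bounded in }\mathcal Y .
\end{equation}
In particular $u(t)$ has a limit $u(T)$ in distributions as $t\uparrow T$. Taking $t=t_k$ shows that $u(T)\in L^3$.

\emph{Step 3: choice of the centres.} By \eqref{bounds} there are $\tau_k\in(-\frac14,0)$ with $\|u_k^1(\tau_k)\|_{W^{1,3}}+\|u^2_k(\tau_k)\|_{H^1}\le C$. These norms do not depend on $x_k$. Tile $\R^3$ by unit cubes $\mathcal C_j$. Sobolev's inequality on each cube gives $\sum_j\|u_k(\tau_k)\|^3_{L^4(\mathcal C_j)}\le C$. By Lemma \ref{leray},
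\[
c^4\le\|u_k(\tau_k)\|_4^4\le C\sup_j\|u_k(\tau_k)\|_{L^4(\mathcal C_j)} .
\]
So we can choose $x_k$ such that
\begin{equation}\label{conc}
\|u_k(\tau_k)\|_{L^4(\mathcal C)}\ge c'>0,\qquad\mathcal C=(0,1)^3 .
\end{equation}

\emph{Step 4: the limit.} The rescaled boundary moves with speed at most $C\mu_k$, and $\partial\Omega_F(T)$ is a compact smooth surface. Along a subsequence, $D_k(t)$ therefore converges, locally in space and uniformly in $t$, to a set $D$ which is $\R^3$, a half-space or empty. Outside $D_k(t)$ we have $|u_k|\le C\mu_k$.

By \eqref{bounds}, \eqref{pressure} and the Aubin--Lions--Simon lemma, a further subsequence converges to some $v$ in $C(\overline I;H^{-1}_{\rm loc})$ and in $L^2(I;L^2_{\rm loc})$. Since $u_k$ is locally bounded in $L^{10/3}$, it also converges in $L^3(I;L^3_{\rm loc})$. The limit vanishes outside $D$, and lies in $L^3(I\times\R^3)$ by \eqref{bounds}.

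On each ball compactly contained in $D$, the pressure $p_k$ minus its mean is bounded in $L^{3/2}$. So the equations and the local energy inequality pass to the limit. We obtain a suitable pair $(v,\pi)$ with $1_D\nabla\pi\in\mathcal Y$. For each $R$,
\[
\|u_k(0)\|_{L^3(B_R)}=\|u(T)\|_{L^3(B(x_k,R\mu_k))}\to0,
\]
so $v(0)=0$. By Lemma \ref{liouville}, or trivially if $D$ is empty, $v=0$ on $[-\frac14,0]$.

Hence $u_k(\tau_k)\to0$ in distributions. This sequence is bounded in $H^1(\mathcal C)$, so it tends to zero in $L^4(\mathcal C)$. This contradicts \eqref{conc}. \qed

\subsection{Proof of Theorem \ref{main} for $s=3$}

By \eqref{holder}, $u$ is an energy solution. So $u\in C((0,T);L^2)$, and $\|u(t)\|_3$ is bounded for all $t\in(0,T)$.

Let $t_0\in(0,T)$ be such that $u(t_0)\in V(t_0)$; almost every time has this property. We first show that $u\in\E_2(J)$ for a short interval $J=(t_0,t_1)$. We have
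\[
\|v\cdot\nabla\tilde v\|_{L^2L^2}\le|J|^{1/4}\|v\|_{L^\infty L^6}\|\nabla\tilde v\|_{L^4L^3}.
\]
Thus Proposition \ref{maxreg} and the contraction principle give $v\in\E_2(J)$ solving \eqref{lin} with $f=-(v-\Lambda)\cdot\nabla v$ and $v(t_0)=u(t_0)$. The difference $z=u-v$ is an energy solution with source $g=-b\cdot\nabla z-\rho\,z\cdot\nabla v$, and
\[
\langle g,z\rangle\le C\|\nabla v\|_3\|z\|_2\|\nabla z\|_2 .
\]
Gronwall's lemma gives $z=0$.

So $u\in L^\infty(J;L^6)$, and the case $s=6$ shows that the solution is smooth on $J$. Let $(t_0,t_*)$ be the maximal interval of smoothness. By Theorem \ref{blowup} the solution is smooth on $(t_0,t_*]$. If $t_*<T$, the argument above applied at $t_*$ gives $u\in L^\infty L^6$ in a neighbourhood of $t_*$, contradicting maximality. So $t_*=T$. Since $t_0$ can be arbitrarily small, the theorem follows. \qed

\section{Contact in the Prodi--Serrin class}\label{S:contact}

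We now prove Theorem \ref{contact}. In this section $\sigma_0>0$ is small, $0<\sigma\le\sigma_0$, and constants depend on neither $\sigma$ nor $\sigma_0$.

\subsection{Geometry and initial data}

Write $x=(x',x_3)$. Let $\mathcal B_\sigma$ be the unit ball centred at $-\sigma e_1$, and let $F_\sigma=\Omega\setminus\overline{\mathcal B_\sigma}$. The closed ball $\overline{\mathcal B_0}$ lies in $\Omega$, except that it touches $\partial\Omega$ at $\pm e_3$. Over $|x'|<\frac12$, the set $F_\sigma$ consists of the gap $g<x_3<h$ and its mirror image, where
\[
g=\sqrt{1-|x'+\sigma e_1|^2},\qquad h=\sqrt{1+|x'|^2-|x'|^4}.
\]
Put
\[
\lambda=\sqrt{|x'|^2+\sigma^2},\qquad d=h-g,\qquad\zeta=\frac{|x_3|-g}{d},\qquad L=|\ln\sigma| .
\]
Then $d\asymp\lambda^2$, so $\overline{\mathcal B_\sigma}\subset\Omega$. Integration over the gaps, and Poincar\'e's inequality in $x_3$, give
\begin{equation}\label{ints}
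\int_{F_\sigma}\lambda^{-2}\le C,\qquad\int_{F_\sigma}\lambda^{-4}\le CL,\qquad\int_{F_\sigma}\lambda^{-5}\le\frac C\sigma,
\end{equation}
\begin{equation}\label{poinc}
\int_{F_\sigma}\lambda^{-4-j}|\varphi|^2\le C\int_{F_\sigma}\lambda^{-j}|\nabla\varphi|^2\qquad(\varphi\in H^1_0(F_\sigma),\ j=0,1).
\end{equation}
Say that $\phi$ has \emph{order $k$} if $|\partial^\beta_{x',\sigma}\partial_3^j\phi|\le C_{\beta,j}\lambda^{k-|\beta|-2j}$ in the fluid. Orders add under multiplication. In the gaps, $g-1$, $d$ and $|x_3|-1$ have order $2$, $1/d$ has order $-2$, and $\zeta$ has order $0$.

Let $\chi=\eta(x')\vartheta(\zeta)+(1-\eta(x'))\chi_0(x)$, with smooth cut-offs as follows. The function $\eta$ is radial, equals one for $|x'|\le\frac14$ and is supported in $|x'|<\frac12$. The function $\vartheta$ equals one on $(-\infty,\frac13]$ and zero on $[\frac23,\infty)$. The function $\chi_0\in C_c^\infty(\Omega)$ is even in $x_2$ and $x_3$, and equals one near $\overline{\mathcal B_0}\cap\{|x'|\ge\frac14\}$. Take a smooth odd function $\kappa$ with $\kappa=1$ on $[\frac12,\infty)$, and put
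\[
\Psi=-x_3e_2+\nabla(x_2\kappa(x_3)),\qquad w=w_\sigma=\curl(\chi\Psi).
\]
Then $w\in C_c^\infty(\Omega)$ is divergence-free and equals $e_1$ near $\overline{\mathcal B_\sigma}$. In the gaps $\Psi=(\pm1-x_3)e_2$ has order $2$, so $w$ has order $0$. In particular $\|\nabla w\|_2^2\le CL$.

Take $S_0=\mathcal B_{\sigma_0}$ and $u_0=w_{\sigma_0}$. By \cite{Tak}, data in $V(0)$ without contact generate a unique local solution in $\E_2$. It is smooth for $t>0$ by Theorem \ref{main}. Our data are invariant under the reflections in $x_2$ and in $x_3$, and by uniqueness so is the solution. Hence
\[
\omega=0,\qquad a=\alpha(t)e_1,\qquad S(t)=\mathcal B_{\sigma(t)},\qquad\dot\sigma=-\alpha,\qquad\alpha(0)=1 .
\]
Let $[0,T)$ be the maximal interval on which this solution exists with $\sigma>0$ and $|\alpha-1|<\frac12$. Then $T\le2\sigma_0$. For $0<t<T$ put
\[
v=u-\alpha w,\qquad f=-\partial_tu-u\cdot\nabla u,\qquad Y=\|\nabla u\|_2^2+L,\qquad N=\|f\|_{L^2(F_\sigma)} .
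\]
Then $v\in H^1_0(F_\sigma)$, $\|\nabla v\|_2^2\le CY$, and $-\Delta u+\nabla p=f$ in $F_\sigma$.

\subsection{Estimates at a fixed time}

The first lemma is a Saint-Venant type estimate, proved by hole filling.

\begin{lemma}\label{decay}
There is $\gamma\in(0,\frac14]$ such that
\[
\int_{F_\sigma}\lambda^{-1}\big(|\nabla u|^2+|\nabla v|^2\big)\le C\big(\sigma^{\gamma-1}Y+\sigma N^2+L/\sigma\big).
\]
\end{lemma}

\begin{proof}
For $\sigma\le R\le\frac18$, let $G_R$ be the part of the upper gap with $|x'|<R$. Put $A=G_{2R}\setminus\overline{G_R}$ and $E(R)=\int_{G_R}|\nabla v|^2$. Let $\theta(x')$ be a cut-off equal to one for $|x'|\le R$ and supported in $|x'|<2R$, with $|\nabla\theta|\le C/R$. The function $k=\divg(\theta v)=\nabla\theta\cdot v$ has mean zero on $A$. Poincar\'e's inequality in $x_3$ gives $\|k\|_2\le CR\|\nabla v\|_{L^2(A)}$.

Substitute $x'=Ry'$, $x_3=1+R^2y_3$. Then $A$ becomes the region over $1<|y'|<2$ between two uniformly smooth graphs at distance $\asymp1$. Bogovskii's construction \cite[Chapter III]{Galdi} gives $\tilde\beta$ vanishing on its boundary, with $\divg_y\tilde\beta=k$ and $\|\nabla_y\tilde\beta\|_2\le C\|k\|_2$ uniformly. The field $\beta=(R\tilde\beta',R^2\tilde\beta_3)\in H^1_0(A)$ then satisfies $\divg\beta=k$ and $\|\nabla\beta\|_2\le CR^{-1}\|k\|_2$.

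So $\varphi=\theta v-\beta\in H^1_0(G_{2R})$ is divergence-free and equals $v$ on $G_R$. It satisfies $\|\nabla\varphi\|_{L^2(A)}\le C\|\nabla v\|_{L^2(A)}$ and $\|\varphi\|_2\le CR^2\|\nabla\varphi\|_2$. Testing the Stokes system with $\varphi$ gives
\[
E(R)\le C\big(E(2R)-E(R)\big)+C\big(R^2N+L^{1/2}\big)E(2R)^{1/2}.
\]
By Young's inequality, $E(R)\le\nu E(2R)+C(R^4N^2+L)$ with a fixed $\nu<1$. Iterating from $R=\sigma^{1/2}$ down to $R=\sigma^{3/4}$ yields
\[
E(\sigma^{3/4})\le C(\sigma^\gamma Y+\sigma^2N^2+L)
\]
for some $\gamma\in(0,\frac14]$. The lower gap is symmetric. Now use $\lambda\ge\sigma$ for $|x'|<\sigma^{3/4}$ and $\lambda\ge\sigma^{3/4}$ elsewhere. Finally, $\int\lambda^{-1}|\nabla w|^2\le C/\sigma$ by \eqref{ints}.
\end{proof}

For a vector field $\xi$ and a divergence-free field $\varphi$, write
\[
\mathcal T_\xi\varphi=\curl(\varphi\times\xi)=\xi\cdot\nabla\varphi-\varphi\cdot\nabla\xi+\varphi\divg\xi .
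\]

\begin{lemma}\label{sup}
We have $\|u\|_\infty\le C\sigma^{-1/8}\big(Y^{1/2}+Y^{1/4}N^{1/2}\big)$.
\end{lemma}

\begin{proof}
Fix $x_0\in F_\sigma$ and put $R=\lambda(x_0)$. If $R>\frac18$, the geometry near $x_0$ is uniformly smooth, and the bound follows from the local $H^2$ estimate for the Stokes system \cite[Chapter IV]{Galdi} and Agmon's inequality. So let $R\le\frac18$, with $x_0$ in the upper gap. There $\lambda\asymp R$ for $|x'-x_0'|<R/2$.

\emph{Tangential derivatives.} Let $\theta(x')$ be a cut-off at scale $R$, supported in $|x'-x_0'|<R/2$ and equal to one for $|x'-x_0'|\le R/4$. For $i=1,2$ define, in the upper gap,
\[
\xi=R\theta\,\big(e_i+(\partial_ig+\zeta\partial_id)e_3\big).
\]
Then $\xi\cdot\nabla$ is $R\theta$ times the derivative in $x_i$ at fixed $\zeta$. So $\xi$ is tangent to the boundary. Its horizontal part does not depend on $x_3$, and its vertical part has order $2$. Hence
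\[
|\xi|\le CR,\qquad|\nabla\xi|\le C,\qquad|\nabla^2\xi|\le CR^{-2},\qquad\|(\xi\cdot\nabla)\nabla w\|_2\le C .
\]
If $\varphi$ is smooth, divergence-free and zero on $\partial F_\sigma$, so is $\mathcal T_\xi\varphi$. By \eqref{poinc},
\[
\|\mathcal T_\xi\varphi\|_2\le CR\|\nabla\varphi\|_2,\qquad\|\nabla\mathcal T_\xi\varphi-(\xi\cdot\nabla)\nabla\varphi\|_2\le C\|\nabla\varphi\|_2 .
\]
Test the Stokes system with $\mathcal T_\xi\varphi$ and integrate by parts along $\xi$. This gives
\[
\Big|\int(\xi\cdot\nabla)\nabla u:\nabla\varphi\Big|\le C(Y^{1/2}+RN)\|\nabla\varphi\|_2 .
\]
Take $\varphi=\mathcal T_\xi v$. Then $\|\nabla\varphi-(\xi\cdot\nabla)\nabla u\|_2\le CY^{1/2}$, and therefore
\begin{equation}\label{tang}
\|(\xi\cdot\nabla)\nabla u\|_2\le C(Y^{1/2}+RN).
\end{equation}

\emph{Localization.} In the coordinates $z'=(x'-x_0')/R$ and $\zeta$, the volume element is comparable to $R^4dz'd\zeta$. By \eqref{tang}, the function $z'\mapsto R^2\|\nabla u(z',\cdot)\|_{L^2(0,1)}$ has norm at most $C(Y^{1/2}+RN)$ in $H^1(|z'|<\frac14)$. The same bound holds in $L^{16}$. Let $G$ be the part of the gap over $|x'-x_0'|<R^2$. H\"older's inequality on the disc $|z'|<R$ gives
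\begin{equation}\label{local}
\|\nabla u\|_{L^2(G)}\le C\min\big\{Y^{1/2},\,R^{7/8}(Y^{1/2}+RN)\big\}\le CR^{7/8}\big(Y^{1/2}+Y^{1/4}N^{1/2}\big).
\end{equation}

After dilation by $R^{-2}$, the set $G$ is a piece of a uniformly smooth layer of thickness $\asymp1$. On its two faces $u$ equals the constants $0$ and $\alpha e_1$. The local $H^2$ estimate bounds $\nabla^2u$ in $L^2$, over $|x'-x_0'|<R^2/2$, by $C(N+R^{-2}\|\nabla u\|_{L^2(G)})$. The inequalities of Poincar\'e and Agmon now give
\[
|u(x_0)|\le CR^{-1}\|\nabla u\|_{L^2(G)}+CY^{1/4}N^{1/2}.
\]
Combine this with \eqref{local} and $R\ge\sigma$.
\end{proof}

By Lemma \ref{sup} and $Y\ge1$, we have $\|u\cdot\nabla u\|_2\le\varepsilon N+C_\varepsilon\sigma^{-1/4}Y^{3/2}$. Also $N\le\|\partial_tu\|_2+\|u\cdot\nabla u\|_2$. Hence, for every $\varepsilon>0$,
\begin{equation}\label{nonlin}
\|u\cdot\nabla u\|_2\le\varepsilon\|\partial_tu\|_2+C_\varepsilon\sigma^{-1/4}Y^{3/2},\qquad N\le2\|\partial_tu\|_2+C\sigma^{-1/4}Y^{3/2}.
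\end{equation}

\subsection{The $H^1$ estimate}

\begin{lemma}\label{H1}
If $\sigma_0$ is small, then on $(0,T)$
\[
\dot Y+c\|\partial_tu\|_2^2\le C\big(\sigma^{-1/2}Y^3+\sigma^{\gamma-1}Y+L/\sigma\big).
\]
\end{lemma}

\begin{proof}
We follow only the normal motion of the sphere. Put
\[
\xi=\alpha\chi\,(x_1+\sigma)(x+\sigma e_1).
\]
This field vanishes on $\partial\Omega$, and $\xi\cdot n=\alpha e_1\cdot n$ on $\partial\mathcal B_\sigma$. For fixed $\alpha$ it has order $1$, so $|\xi|\le C\lambda$, $|\nabla\xi|\le C\lambda^{-1}$ and $|\nabla^2\xi|\le C\lambda^{-3}$.

The space-time vector $(1,\xi)$ is tangent to the lateral boundary, where $v=0$. So $\partial_tv+\mathcal T_\xi v$ vanishes on $\partial F_\sigma$, and it is divergence-free. Extending it by zero, we get
\[
\varphi=\dot\alpha w+\partial_tv+\mathcal T_\xi v\in V(t).
\]
In the ball $\varphi=\partial_tu$. In the fluid $\varphi=\partial_tu+\xi\cdot\nabla u+e$, where
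\[
e=-\alpha(\partial_tw+\xi\cdot\nabla w)-v\cdot\nabla\xi+v\divg\xi .
\]
The bracket has order $-1$. Hence
\[
|e|\le C\lambda^{-1}(1+|v|),\qquad|\nabla e|\le C\lambda^{-3}(1+|v|)+C\lambda^{-1}|\nabla v| .
\]
Let $\mathcal I$ be the integral in Lemma \ref{decay}. By \eqref{ints} and \eqref{poinc},
\[
\|\varphi-\partial_tu\|_2\le CY^{1/2},\qquad\int_{F_\sigma}|\nabla u||\nabla e|\le C\mathcal I+C/\sigma .
\]
Since $\nabla u=0$ in the ball, the Reynolds transport formula gives
\[
\Big|\int_{F_\sigma}\nabla u:\nabla(\partial_tu+\xi\cdot\nabla u)-\frac12\frac d{dt}\|\nabla u\|_2^2\Big|\le C\int|\nabla\xi||\nabla u|^2\le C\mathcal I .
\]
Insert these bounds in $\int\rho(\partial_tu+u\cdot\nabla u)\cdot\varphi+\int\nabla u:\nabla\varphi=0$. As $\dot L=\alpha/\sigma$, we obtain
\[
\dot Y+c\|\partial_tu\|_2^2\le C\big(\|u\cdot\nabla u\|_2^2+Y+\mathcal I+1/\sigma\big).
\]
Now use Lemma \ref{decay} and \eqref{nonlin}. The terms $C(\varepsilon^2+\sigma)\|\partial_tu\|_2^2$ are absorbed when $\varepsilon$ and $\sigma_0$ are small.
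\end{proof}

\subsection{Proof of Theorem \ref{contact}}

The function $Y$ is continuous on $[0,T)$, and $Y(0)\le CL(0)$. As long as $Y\le L^3$, the right-hand side in Lemma \ref{H1} is at most $CL/\sigma$. Since $\dot\sigma\le-\frac12$, integration gives
\begin{equation}\label{log}
Y(t)+\int_0^t\|\partial_tu\|_2^2\le CL(t)^2 .
\end{equation}
For small $\sigma_0$ we have $CL^2\le\frac12L^3$. By continuity, \eqref{log} holds on all of $[0,T)$.

Put $\sigma_j=2^{-j}\sigma_0$ and $L_j=|\ln\sigma_j|$. Let $I_j$ be the set of $t<T$ with $\sigma_{j+1}\le\sigma(t)\le\sigma_j$. It is an interval of length at most $\sigma_j$. By \eqref{log} and \eqref{nonlin},
\[
\sup_{I_j}Y+\int_{I_j}\big(\|\partial_tu\|_2^2+N^2\big)\le CL_j^2 .
\]
For $t,t'\in I_j$, the difference $u(t)-u(t')$ is thus at most $C\sigma_j^{1/2}L_j$ in $L^2$ and at most $CL_j$ in $L^6$. By interpolation and by Lemma \ref{sup},
\[
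\|u(t)-u(t')\|_3\le C\sigma_j^{1/4}L_j,\qquad\int_{I_j}\|u\|_\infty^2\le C\sigma_j^{1/4}L_j^2 .
\]
Both bounds are summable in $j$. Therefore
\begin{equation}\label{final}
\sup_{t<T}\|u(t)-u_0\|_3\le C\sigma_0^{1/4}|\ln\sigma_0|,\qquad u\in L^2(0,T;L^\infty(\Omega)).
\end{equation}
Since $\|u\|_s\le\|u\|_3^{3/s}\|u\|_\infty^{1-3/s}$, condition \eqref{PS} holds for all $3\le s\le\infty$.

The energy equality holds for $t<T$ by Lemma \ref{energy}, so $u$ is a weak solution on $(0,T)$. The dyadic bounds also show that $u(t)$ converges in $L^3$ as $t\uparrow T$. So the energy equality, and the weak formulation of \cite{MNR} with its terms at $t=0$ and $t=T$, hold on the closed interval.

All the balls $\mathcal B_\sigma$ contain $\{|x|<\frac12\}$, where $u(t)-u_0=(\alpha-1)e_1$. For small $\sigma_0$, \eqref{final} therefore gives $|\alpha-1|\le\frac14$ on $[0,T)$. Suppose that $\sigma(T)>0$. Then the solution is smooth on $(0,T]$ by Theorem \ref{main}, and it continues beyond $T$ by \cite{Tak}. This contradicts the maximality of $T$.

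Hence $\sigma(T)=0$, and the ball touches the wall at $\pm e_3$. Finally, $u(t,e_3)=0$, while $|u(t,e_3-\sigma(t)e_1)|=\alpha(t)\ge\frac12$. So $u$ has no continuous extension to $(T,e_3)$. \qed

\end{document}
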